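\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calS}{\mathcal{S}}

\begin{document}

\title[Blowup for Keller--Segel with logistic damping]{Finite time blowup for the three-dimensional Keller--Segel equation with logistic damping via the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liu, Wang and Zhou proved that the $3$D Keller--Segel equation with damping $-\mu\rho^2$ has smooth, nonnegative, finite-mass solutions that blow up with a prescribed profile, for every $\mu\in[0,\frac13)$. We give a short, self-contained proof of their full theorem. The profile is obtained in closed form. Its stability follows from a maximum principle for a single derivative of the perturbation with respect to $|y|^2$, and no energy estimate is needed. As a byproduct, the error decays in all Sobolev norms at an explicit rate.
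\end{abstract}

\maketitle

\section{Introduction}

The Keller--Segel system models a population of cells that diffuse and drift up the gradient of a chemical they produce. When overcrowding causes mortality, the cell density $\rho$ and the chemical concentration $c$ obey
\begin{equation}\label{KSD}\tag{KS-D}
\begin{cases}
\partial_t\rho=\Delta\rho-\nabla\cdot(\rho\nabla c)-\mu\rho^2,\\
\Delta c+\rho=0.
\end{cases}
\end{equation}
We work on $\RR^3$, where $c=-\Delta^{-1}\rho$ is the Newtonian potential of $\rho$, and $\mu\ge0$ is constant.

\subsection{Background}

\subsubsection{The undamped equation}
For $\mu=0$ several kinds of singularity are known in three dimensions. They include self-similar solutions \cite{BCKSV,GS}, collapsing rings \cite{CGMN}, and type I solutions with a logarithmic correction \cite{NNZ}.

\subsubsection{The effect of damping}
For parabolic-elliptic systems of this kind in dimension $d\ge3$, Tello and Winkler \cite{TW} proved global existence for $\mu>\frac{d-2}d$, and Kang and Stevens \cite{KS} treated the endpoint. Winkler \cite{W11,W18} obtained blowup under subquadratic damping. Fuest \cite{F} reached quadratic damping for $d\ge5$ and $\mu<\frac{d-4}d$. The whole range $\mu<\frac13$ in three dimensions was settled by Liu, Wang and Zhou \cite{LWZ}; see also the account in \cite{Wang}. To our knowledge, theirs is the only earlier proof.

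\subsection{Main result}

\begin{theorem}[Finite time blowup with a prescribed profile]\label{thm}
Let $0\le\mu<\frac13$ and let $n>\frac{3(1-\mu)}{1-3\mu}$ be an integer. Set
\[
p=\frac1{1-\mu},\qquad \beta=\frac p3+\frac1{2n}<\frac12,\qquad \delta=\frac13\min\Big\{\frac1n,\,1-2\beta\Big\}.
\]
For every sufficiently small $T>0$ there is a radial, nonnegative $\rho_0\in C_0^\infty(\RR^3)$ whose solution to \eqref{KSD} is smooth and nonnegative on $[0,T)$, blows up at time $T$, and has the form
\begin{equation}\label{form}
\rho(t,x)=\frac1{T-t}\Big[Q\Big(\frac x{(T-t)^\beta}\Big)+\ep\Big(t,\frac x{(T-t)^\beta}\Big)\Big].
\end{equation}

\noindent$\bullet$ (Profile). The function $Q$ is the unique smooth radial solution of
\begin{equation}\label{profile}
Q+\beta y\cdot\nabla Q=\nabla Q\cdot\nabla\Delta^{-1}Q+(1-\mu)Q^2,\qquad Q(0)=p,\quad\partial_r^{2n}Q(0)=-(2n)!.
\end{equation}
It is positive and strictly decreasing in $r=|y|$, and it is given parametrically by
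\begin{equation}\label{formula}
Q=\frac p{1+a^{2n}/p},\qquad r^3=3\int_0^a s^2\big(1+s^{2n}/p\big)^p\,ds,\qquad a\ge0.
\end{equation}

\noindent$\bullet$ (Error term). For every integer $s\ge0$ there is a constant $C_s$ such that
\[
\|\ep(t)\|_{H^s(\RR^3)}\le C_s(T-t)^\delta,\qquad 0\le t<T.
\]
\end{theorem}

\noindent\textit{Comments on Theorem \ref{thm}.}

\smallskip
\noindent\textit{1. Relation to the theorem of Liu, Wang and Zhou.}
Theorem \ref{thm} contains \cite[Theorem 1.1]{LWZ}. There $n$ is called $j_0$ and is at least $\frac{3(1-\mu)}{1-3\mu}+1$, and the error is estimated for one large $s$.

\smallskip
\noindent\textit{2. Tools.}
No result of \cite{LWZ} is used. Apart from textbook facts on ODEs and the heat equation, we need Whitney's theorem that a smooth even function of $r$ is a smooth function of $r^2$ \cite{Wh}. We also need Brouwer's theorem that a closed ball in $\RR^{n+1}$ does not retract onto its boundary.

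\subsection{Proof strategy}

The outline is that of \cite{LWZ}. One perturbs a self-similar solution of the equation without diffusion, notes that diffusion is of lower order because $\beta<\frac12$, and controls finitely many Taylor coefficients at the origin by a topological argument. Oh and Pasqualotto \cite{OP} used such a scheme for perturbations of the Burgers equation, and the topological step is classical in blowup constructions \cite{BK,MZ}. We replace the two parts that account for most of the length of \cite{LWZ}.

\subsubsection{The profile in Lagrangian coordinates}
In \cite{LWZ}, $Q$ is constructed by a power series and continued by a phase portrait analysis. However, without diffusion the density solves $\dot\rho=(1-\mu)\rho^2$ along particle paths, and volume elements contract at the rate $\rho$. Both ODEs can be integrated, and this leads to \eqref{formula}, in which $a$ is a rescaled particle label. For $\mu=0$ it is well known that the radial aggregation equation can be solved by characteristics; see \cite{BGL}.

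\subsubsection{Stability from one barrier}
The stability proof in \cite{LWZ} splits the perturbation into three parts. It couples a singularly weighted $L^2$ estimate to a high-order Sobolev estimate through a hierarchy of small constants. We do not split the perturbation. We differentiate it $n+1$ times in $z=|y|^2$ and compare the result with a barrier
\[
W(z)=\min\{e^{Nz},\,L(1+z)^{-n-2}\}.
\]
Derivatives in $z$ preserve the form of the radial Laplacian, so diffusion obeys the maximum principle. The nonlocal term is an average over $[0,z]$, so the increasing branch of $W$ absorbs it. The $n+1$ lower Taylor coefficients are exactly the modes that do not decay.

The general principles behind this step are known. Damping of high derivatives and weighted sup-norm bounds are central in work on shock formation \cite{BSV,BI}. Outgoing transport is exploited through weights in \cite{CH,CSV}, and through an exponential weight in \cite{OP}. What we add is the formula \eqref{formula} and the observation that one comparison, Proposition \ref{linear}, handles all the terms of the equation.

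\subsection{Structure of the paper}
Section \ref{s:heat} illustrates the barrier on a local model. Section \ref{s:profile} treats the profile, and Section \ref{s:linear} the linearized operator. Theorem \ref{thm} is proved in Section \ref{s:nonlinear}. The routine local theory is in Appendix \ref{s:local}.

\subsection{Notations}
From Section \ref{s:linear} on, a smooth radial function of $y\in\RR^3$ is regarded as a smooth function of $z=|y|^2\in[0,\infty)$, and $u'$, $u^{(k)}$ denote derivatives in $z$. Radial Schwartz functions of $y$ are mapped continuously to Schwartz functions of $z$, because $\partial_zu=\frac1{2r}u_r=\frac12\int_0^1u_{rr}(\theta r)\,d\theta$. In this variable,
\[
y\cdot\nabla u=2zu',\qquad\Delta u=4zu''+6u',\qquad\nabla\Delta^{-1}u=y\,Au,\quad Au(z):=\int_0^1u(\theta^2z)\,\theta^2\,d\theta.
\]
Let $\calX$ be the space of smooth $u$ on $[0,\infty)$ such that $(1+z)^{1+k}u^{(k)}(z)\to0$ as $z\to\infty$, for every $k\ge0$. We write
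\[
|u|_k=\sup_{z\ge0}\,(1+z)^{1+k}|u^{(k)}(z)|,\qquad J_k(u)=\sum_{j<k}|u^{(j)}(0)|.
\]
We fix a smooth $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Unless stated otherwise, constants $C$ depend only on $\mu$, $n$ and the number of derivatives taken.

\section{Motivating example of the semilinear heat equation}\label{s:heat}

This section is not used in the proof. For $u_t=u_{xx}+u^2$, the analogue of $Q$ is $U=(1+z^n)^{-1}$. The linearized operator is $u\mapsto-u-\frac1nzu'+2Uu$, and its $k$-th derivative, with $g=u^{(k)}$, is
\[
-\frac znn\cdot\frac1n\,g'+\Big(2U-1-\frac kn\Big)g+2\sum_{j<k}\binom kjU^{(k-j)}u^{(j)},
\]
where the first term is simply the transport term $-\frac zng'$. The coefficient of $g$ is negative as soon as $k>n$. Suppose that $J_k(u)=0$ and $|g|\le e^{Nz}$, with $g(z_0)=e^{Nz_0}$ at a point $z_0$ of a fixed bounded interval. By Taylor's formula the sum is $O(z_0e^{Nz_0})$, uniformly in $N$, while the transport term equals $-\frac Nnz_0e^{Nz_0}$. For large $N$ the whole expression is therefore negative at $z_0$. The same argument works for \eqref{KSD}, since the nonlocal term only involves values of $u$ on $[0,z_0]$.

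\section{Existence of profile via an explicit formula}\label{s:profile}

\begin{lemma}\label{lem:profile}
Formula \eqref{formula} defines the unique smooth radial solution of \eqref{profile}. It is positive and strictly decreasing. As a function of $z=r^2$ it satisfies
\begin{equation}\label{Qbounds}
Q=p-z^n+O(z^{n+1})\quad(z\to0),\qquad|\partial_z^kQ|\le C_k(1+z)^{-\frac1{2\beta}-k}\quad(k\ge0).
\end{equation}
In particular $Q\in\calX$.
\end{lemma}

\begin{proof}
With $f=r^{-3}\int_0^rQ(s)s^2\,ds$, the equation in \eqref{profile} becomes
\begin{equation}\label{ode}
r(\beta-f)Q_r=Q\,(Q/p-1),\qquad rf_r=Q-3f.
\end{equation}

\noindent\textit{Step 1. A change of variable.}
Suppose that $Q=p/(1+a^{2n}/p)$ on an interval $[0,r_1)$, where $a(r)$ is smooth with $a(0)=0$, $a_r(0)=1$ and $a_r>0$. Then $Q(Q/p-1)=\frac a{2n}Q_a$. So the first equation in \eqref{ode} is equivalent to $r(\beta-f)=\frac a{2n}r_a$. Multiplying by $3r^2$ and setting $V(a)=r^3$, we rewrite this as
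\[
3\beta V-\int_0^aQV_a\,da=\frac a{2n}V_a.
\]
Both sides vanish at $a=0$, so differentiating gives an equivalent equation. Since $6n\beta=2np+3$, that equation is
\[
\frac{V_{aa}}{V_a}=\frac{2+2n(p-Q)}a=\frac2a+\frac{2na^{2n-1}}{1+a^{2n}/p}.
\]
As $V_a\sim3a^2$ at the origin, it holds if and only if $V_a=3a^2(1+a^{2n}/p)^p$, which is \eqref{formula}.

\smallskip
\noindent\textit{Step 2. Existence.}
In \eqref{formula} we have $r=a\,h(a^2)$ with $h$ smooth and positive and $h(0)=1$. Moreover $r_a>0$, and $r\to\infty$ as $a\to\infty$. Hence $a^2$ is a smooth increasing function of $z\in[0,\infty)$, with $a^2=z+O(z^2)$. So $Q$ is smooth, positive and strictly decreasing, and it has the expansion in \eqref{Qbounds}. By Step 1 it solves \eqref{profile}. Also $0<f\le p/3$, and therefore
\begin{equation}\label{outgoing}
\frac1{2n}\le\beta-f\le\beta.
\end{equation}

\noindent\textit{Step 3. Uniqueness.}
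Let $\tilde Q$ be any smooth radial solution of \eqref{profile}, with corresponding $\tilde f$. Near $r=0$, the function $\omega=p/\tilde Q-1$ solves $r(\beta-\tilde f)\omega_r=\omega$, and $\beta-\tilde f=\frac1{2n}+O(r^2)$. Hence $\omega=\kappa r^{2n}e^{\phi(r)}$ for a constant $\kappa$ and a smooth $\phi$ with $\phi(0)=0$. The condition on $\partial_r^{2n}\tilde Q(0)$ forces $\kappa=1/p$. Step 1, with $a=re^{\phi/(2n)}$, gives $\tilde Q=Q$ near $0$. By \eqref{outgoing}, the system \eqref{ode} is regular along $(Q,f)$ for $r>0$, so $\tilde Q=Q$ everywhere.

\smallskip
\noindent\textit{Step 4. Decay.}
For $a\ge1$, $r^3$ is comparable to $a^{2np+3}=a^{6n\beta}$, so $Q$ is comparable to $r^{-1/\beta}$. By \eqref{ode}, \eqref{outgoing} and induction, $(r\partial_r)^kQ=Q\,F_k(Q,f)$ with $F_k$ smooth on the compact set $[0,p]\times[0,p/3]$. Thus $|(z\partial_z)^kQ|\le C_kQ$. This gives the bounds in \eqref{Qbounds} for $z\ge1$, and for $z\le1$ they follow from smoothness. Finally $Q\in\calX$ because $\frac1{2\beta}>1$.
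\end{proof}

\section{Linear theory}\label{s:linear}

Given $T\in(0,1)$, introduce the self-similar variables
\begin{equation}\label{ss}
\tau=-\log(T-t),\qquad z=\frac{|x|^2}{(T-t)^{2\beta}},\qquad\rho(t,x)=\frac{\Psi(\tau,z)}{T-t}.
\end{equation}
Then \eqref{KSD} becomes
\[
\partial_\tau\Psi=\nu\Delta\Psi-\Psi-2\beta z\Psi'+B(\Psi,\Psi),\qquad B(u,v):=2z(Au)v'+\frac{uv}p,
\]
where $\nu=e^{-(1-2\beta)\tau}\le e^{-3\delta\tau}$. The perturbation $\ep=\Psi-Q$ solves
\begin{equation}\label{eps}
\partial_\tau\ep=\calL\ep+\nu\Delta\ep+\nu\Delta Q+B(\ep,\ep),
\end{equation}
with
\begin{equation}\label{L}
\calL u=-u-2\beta zu'+B(Q,u)+B(u,Q)=-u-bu'+2zQ'Au+\frac2pQu.
\end{equation}
Here $b=2z(\beta-AQ)$. Since $AQ=f$, \eqref{outgoing} and \eqref{Qbounds} give
\begin{equation}\label{b}
\frac zn\le b\le2\beta z,\qquad b=\frac zn+O(z^{n+1})\quad(z\to0).
\end{equation}

The following comparison is the heart of the proof.

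\begin{proposition}[Damping at a contact point]\label{linear}
Let $k>n$. There are a constant $C$ and a continuous function $W=W_k$ on $[0,\infty)$, comparable to $(1+z)^{-1-k}$, with the following property. If $u\in\calX$ satisfies
\[
|u^{(k)}|\le W\ \text{ on }[0,\infty),\qquad u^{(k)}(z_0)=W(z_0),
\]
then
\begin{gather}
(\calL u)^{(k)}(z_0)\le\big(-2\delta+CJ_k(u)\big)W(z_0),\label{damp}\\
(\Delta u)^{(k)}(z_0)\le CW(z_0),\qquad|z_0u^{(k+1)}(z_0)|\le CW(z_0).\label{top}
\end{gather}
\end{proposition}

We first record some elementary inequalities.

\begin{lemma}\label{calculus}
For $u,v\in\calX$ and $0\le j\le k$,
\begin{equation}\label{elem}
|Au|_j\le|u|_j\le|u|_k,\qquad\|u\|_{H^k(\RR^3)}\le C|u|_k.
\end{equation}
If $k\ge2$, then
\begin{equation}\label{bilinear}
\big|B(u,v)^{(k)}-2z(Au)v^{(k+1)}\big|\le C\big(|u|_k|v|_{k-1}+|u|_{k-1}|v|_k\big)(1+z)^{-k-2}.
\end{equation}
\end{lemma}

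\begin{proof}
We have
\begin{equation}\label{Ader}
(Au)^{(j)}(z)=\int_0^1u^{(j)}(\theta^2z)\,\theta^{2+2j}\,d\theta,
\end{equation}
and $\theta^2(1+z)\le1+\theta^2z$. This gives $|Au|_j\le|u|_j$. Integrating $u^{(j+1)}$ from infinity gives $|u|_j\le|u|_{j+1}$. A derivative in $y$ of order at most $k$ is a sum of terms $P(y)u^{(j)}(|y|^2)$, where $P$ is a polynomial and $\deg P\le j\le k$. It is therefore bounded by $C|u|_k(1+|y|^2)^{-1}$, which lies in $L^2(\RR^3)$.

By the Leibniz rule, the difference in \eqref{bilinear} is a linear combination of the products $(zAu)^{(i)}v^{(k+1-i)}$, $1\le i\le k$, and $u^{(i)}v^{(k-i)}$, $0\le i\le k$. Since $|(zAu)^{(i)}|\le C|u|_i(1+z)^{-i}$, each product decays like $(1+z)^{-k-2}$. In each, both orders of differentiation are at most $k$, and one of them is at most $k-1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{linear}]
For constants $R,N>0$, to be chosen in this order, set
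\[
W(z)=\min\{e^{Nz},\,L(1+z)^{-1-k}\},\qquad L=e^{NR}(1+R)^{1+k}.
\]
The first branch is active on $[0,R]$ and the second on $[R,\infty)$. Write $g=u^{(k)}$, and let $w$ be the branch that is active at $z_0$. Then $|g|\le w$ on the whole half-line, and $g(z_0)=w(z_0)$. Hence at $z_0$, even if $z_0=0$,
\begin{equation}\label{contact}
g'\le w',\qquad zg'=zw',\qquad zg''\le zw''.
\end{equation}
Since $(\Delta u)^{(k)}=4zg''+(4k+6)g'$, this gives \eqref{top} for any choice of $R$ and $N$. It remains to prove \eqref{damp}.

\smallskip
\noindent\textit{Case I: $z_0>R$.}
Here $|u|_k\le L$ and $g'(z_0)=-(k+1)g(z_0)/(1+z_0)$. We apply \eqref{bilinear} to $B(Q,u)$ and $B(u,Q)$, and note that $|z(Au)Q^{(k+1)}|\le C|u|_k(1+z)^{-k-2}$. This yields
\[
(\calL u)^{(k)}\le-(1+2\beta k)g-bg'+C_1L(1+z)^{-k-2},
\]
with $C_1$ independent of $R$ and $N$. By \eqref{b}, $-bg'\le2\beta(k+1)g$ at $z_0$. Therefore
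\[
(\calL u)^{(k)}(z_0)\le\Big(-(1-2\beta)+\frac{C_1}{1+R}\Big)W(z_0).
\]
We fix $R=C_1/\delta$. Then \eqref{damp} holds, since $1-2\beta\ge3\delta$.

\smallskip
\noindent\textit{Case II: $z_0\le R$.}
In this case constants may depend on $R$, but not on $N$. Differentiating the last expression in \eqref{L}, we find
\[
(\calL u)^{(k)}=-bg'+\Big(\frac2pQ-1-kb'\Big)g+2zQ'(Au)^{(k)}+\sum_{j<k}\big(\alpha_ju^{(j)}+\tilde\alpha_j(Au)^{(j)}\big),
\]
where $\alpha_j,\tilde\alpha_j$ are smooth functions determined by $Q$. We estimate the four terms at $z_0$, using $|g|\le e^{Nz_0}$ on $[0,z_0]$.
\begin{itemize}
\item By \eqref{b} and \eqref{contact}, $-bg'\le-\frac Nnz_0e^{Nz_0}$.
\item The coefficient of $g$ equals $1-\frac kn\le-\frac1n$ at the origin, so the second term is at most $(-\frac1n+Cz_0)e^{Nz_0}$.
\item By \eqref{Ader}, the third term is at most $Cz_0e^{Nz_0}$.
\item For $j<k$, Taylor's formula gives $|u^{(j)}|\le C(J_k(u)+z_0e^{Nz_0})$ on $[0,z_0]$. By \eqref{Ader}, the same bound holds for $(Au)^{(j)}(z_0)$.
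\end{itemize}
Adding these, we obtain
\[
(\calL u)^{(k)}(z_0)\le\Big(-\frac1n+\Big(C_2-\frac Nn\Big)z_0\Big)e^{Nz_0}+C_2J_k(u).
\]
We fix $N=nC_2$. Since $\frac1n\ge3\delta$ and $W(z_0)=e^{Nz_0}\ge1$, \eqref{damp} follows.
\end{proof}

For $k>n$ we define $\|u\|_k=\sup_{z\ge0}|u^{(k)}|/W_k$. This norm on $\calX$ is equivalent to $|u|_k$.

\section{Nonlinear stability}\label{s:nonlinear}

Throughout this section, $m=n+1$ and $\tau_0=-\log T>0$. We consider solutions of \eqref{KSD} with radial data in $C_0^\infty(\RR^3)$, as provided by Lemma \ref{local}. On the lifespan of such a solution, $\Psi$ is a $C^1$ function of $\tau$ with values in the Schwartz class. Thus $\ep(\tau)\in\calX$, and each $\|\ep(\tau)\|_k$ is continuous in $\tau$.

\subsection{Ansatz and modulation}

Let $u_j=u^{(j)}(0)/j!$. By \eqref{Qbounds}, \eqref{L} and \eqref{b},
\[
\calL u=u-\frac znu'-\sigma u_0z^n+O(z^{n+1}),\qquad\sigma=\frac{2n}3+\frac2p.
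\]
Consequently the linear map $q(u)=(u_0,\dots,u_{n-1},\,u_n+\sigma u_0)\in\RR^{n+1}$ satisfies
\begin{equation}\label{q}
q(\calL u)=\Lambda q(u),\qquad\Lambda=\operatorname{diag}\Big(1-\frac jn\Big)_{0\le j\le n}\ge0,\qquad J_m(u)\le C|q(u)|.
\end{equation}

For $\xi$ in the closed unit ball of $\RR^{n+1}$, let $P_\xi$ be the polynomial of degree at most $n$ with $q(P_\xi)=\xi$. We take the initial data
\begin{equation}\label{data}
\Psi(\tau_0,z)=\chi(z/Z)\,Q(z)+e^{-\delta\tau_0}\chi(z)P_\xi(z).
\end{equation}
Here $Z=Z(\tau_0)\ge2$ is so large that $\|(1-\chi(\cdot/Z))Q\|_m\le e^{-\delta\tau_0}$. This is possible because, by \eqref{Qbounds}, the left side is $O(Z^{1-1/(2\beta)})$. The data are smooth and compactly supported. They are nonnegative for large $\tau_0$, since $Q$ has a positive lower bound on $[0,2]$. Moreover,
\begin{equation}\label{initial}
q(\ep(\tau_0))=e^{-\delta\tau_0}\xi,\qquad\|\ep(\tau_0)\|_m\le M_0e^{-\delta\tau_0},
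\end{equation}
with $M_0$ independent of $\tau_0$ and $\xi$.

\subsection{Bootstrap argument}

\begin{proposition}[Bootstrap]\label{bootstrap}
There is $M>0$ with the following property. For every sufficiently large $\tau_0$ one can choose $\xi$, $|\xi|\le1$, so that the solution with data \eqref{data} exists for all $\tau\ge\tau_0$ and satisfies $\|\ep(\tau)\|_m\le Me^{-\delta\tau}$.
\end{proposition}

\subsection{A priori estimate}

One inequality serves both for the bootstrap and for higher derivatives.

\begin{lemma}[First contact]\label{first}
For each $k>n$ there is a constant $C_k$ with the following property. Let $M>0$ and $\tau_1>\tau_0$. Suppose that $\|\ep(\tau)\|_k\le Me^{-\delta\tau}$ on $[\tau_0,\tau_1]$, with equality at $\tau_1$. Then, at time $\tau_1$,
\begin{equation}\label{apriori}
\delta M\le C_kM\big(\nu+|\ep|_{k-1}\big)+C_ke^{\delta\tau_1}\big(\nu+J_k(\ep)\big).
\end{equation}
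\end{lemma}

\begin{proof}
Put $\eta=Me^{-\delta\tau_1}$ and $W=W_k$. Since $\ep(\tau_1)\in\calX$, the supremum defining $\|\ep(\tau_1)\|_k$ is attained. So there are a point $z_0$ and a sign such that $\pm\ep^{(k)}(\tau_1,z_0)=\eta W(z_0)$. At earlier times $\pm\ep^{(k)}(\tau,z_0)\le Me^{-\delta\tau}W(z_0)$, and hence
\[
\pm\partial_\tau\ep^{(k)}(\tau_1,z_0)\ge-\delta\eta W(z_0).
\]
Proposition \ref{linear} applies to $u=\pm\ep(\tau_1)/\eta$. At $(\tau_1,z_0)$ it gives
\[
\pm(\calL\ep)^{(k)}\le\big(-2\delta\eta+CJ_k(\ep)\big)W,\qquad\pm(\Delta\ep)^{(k)}\le C\eta W,\qquad|z\ep^{(k+1)}|\le C\eta W.
\]
The last bound and Lemma \ref{calculus} yield $|B(\ep,\ep)^{(k)}|\le C|\ep|_{k-1}\eta W$ at this point. Also $|(\Delta Q)^{(k)}|\le CW$ by \eqref{Qbounds}. We insert all these bounds in the $k$-th derivative of \eqref{eps} and divide by $W(z_0)$:
\[
-\delta\eta\le-2\delta\eta+CJ_k(\ep)+C\nu\eta+C\nu+C|\ep|_{k-1}\eta.
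\]
Multiplying by $e^{\delta\tau_1}$ gives \eqref{apriori}.
\end{proof}

\subsection{Control of the unstable part}

\begin{proof}[Proof of Proposition \ref{bootstrap}]
Set $v(\tau)=e^{\delta\tau}q(\ep(\tau))$, so that $v(\tau_0)=\xi$. Call $\tau\ge\tau_0$ \emph{admissible} if the solution exists and satisfies $|v|\le1$ on $[\tau_0,\tau]$. Let $\tau^*(\xi)$ be the supremum of the admissible times.

\smallskip
\noindent\textit{Step 1. The bound $\|\ep\|_m<Me^{-\delta\tau}$ holds at admissible times.}
For $M>M_0$ it holds at $\tau_0$, by \eqref{initial}. Suppose that it fails for the first time at an admissible $\tau_1$. At that time,
\[
\nu\le e^{-\delta\tau_1},\qquad|\ep|_{m-1}\le CMe^{-\delta\tau_1},\qquad J_m(\ep)\le Ce^{-\delta\tau_1},
\]
where the last bound comes from \eqref{q}. So Lemma \ref{first} gives
\[
\delta M\le C_3(M+M^2)e^{-\delta\tau_0}+C_3,
\]
with $C_3$ independent of $M$, $\tau_0$ and $\xi$. We fix $M>\max\{M_0,2C_3/\delta\}$. For large $\tau_0$ the inequality is then false.

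\smallskip
\noindent\textit{Step 2. The flow is outgoing.}
By \eqref{eps} and \eqref{q},
\[
\dot v=(\Lambda+\delta)v+e^{\delta\tau}q\big(\nu\Delta\Psi+B(\ep,\ep)\big).
\]
The last term involves only derivatives of $\ep$ at $z=0$ of order at most $m$, because $(\Delta u)^{(j)}(0)=(4j+6)u^{(j+1)}(0)$. By Step 1, at admissible times it is bounded by
\[
Ce^{\delta\tau}\big(\nu+\nu|\ep|_m+|\ep|_m^2\big)\le C(1+M^2)e^{-\delta\tau_0}.
\]
Since $\Lambda\ge0$, for large $\tau_0$ we conclude that
\begin{equation}\label{out}
v\cdot\dot v\ge\delta/2\quad\text{at every admissible time with }|v|=1.
\end{equation}

\noindent\textit{Step 3. The topological argument.}
Suppose that $\tau^*(\xi)<\infty$ for every $\xi$ in the closed unit ball. By Step 1 and \eqref{elem}, $|\Psi|_0$ is bounded at admissible times. Since $\tau^*$ is finite, so is $\sup_x(1+|x|^2)|\rho|$. By Lemma \ref{local} the solution continues past $\tau^*$. Hence $\tau^*$ is admissible and $|v(\tau^*)|=1$.

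By \eqref{out}, $|v|<1$ on $[\tau_0,\tau^*)$, and $|v|>1$ immediately after $\tau^*$. Continuous dependence on the data then shows that $\tau^*(\xi)$ and $v(\tau^*(\xi))$ are continuous in $\xi$. If $|\xi|=1$, then \eqref{out} gives $\tau^*=\tau_0$, so $v(\tau^*)=\xi$. Thus $\xi\mapsto v(\tau^*(\xi))$ retracts the ball onto its boundary, which is impossible.

Therefore $\tau^*(\xi)=\infty$ for some $\xi$, and Step 1 completes the proof.
\end{proof}

\subsection{Existence of a blowup solution with finite mass}

\begin{proof}[Proof of Theorem \ref{thm}]
The assertions about $Q$ are in Lemma \ref{lem:profile}. Let $T=e^{-\tau_0}$ be small, and take the solution given by Proposition \ref{bootstrap}. By \eqref{data}, $\rho_0$ is radial, nonnegative and in $C_0^\infty(\RR^3)$. By Lemma \ref{local} and \eqref{ss}, $\rho$ is smooth and nonnegative on $[0,T)$ and has the form \eqref{form}. It blows up at $T$, because $(T-t)\rho(t,0)\to p$.

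We claim that for every $k\ge m$ there is $M_k$ such that
\begin{equation}\label{allk}
\|\ep(\tau)\|_k\le M_ke^{-\delta\tau}\qquad\text{for all }\tau\ge\tau_0.
\end{equation}
The case $k=m$ is Proposition \ref{bootstrap}. Let $k>m$, and assume the claim for $k-1$. Since $J_k(\ep)\le k|\ep|_{k-1}$, there is $K$ such that
\[
\nu+|\ep|_{k-1}+J_k(\ep)\le Ke^{-\delta\tau}\qquad\text{for all }\tau\ge\tau_0.
\]
Choose $\bar\tau>\tau_0$ with $C_kKe^{-\delta\bar\tau}\le\delta/2$. Then choose $M_k>2C_kK/\delta$ so large that \eqref{allk} holds strictly on $[\tau_0,\bar\tau]$. At a first time of equality $\tau_1>\bar\tau$, Lemma \ref{first} would give
\[
\delta M_k\le\tfrac12\delta M_k+C_kK<\delta M_k,
\]
which is absurd. This proves \eqref{allk}.

Finally, $e^{-\tau}=T-t$. So \eqref{allk} and \eqref{elem} give $\|\ep\|_{H^s(\RR^3)}\le C_s(T-t)^\delta$ for every $s\ge0$.
\end{proof}

\appendix
\section{Local well-posedness}\label{s:local}

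The following lemma is standard. We include a proof because we need it in the Schwartz class $\calS=\calS(\RR^3)$. Write $\langle x\rangle=(1+|x|^2)^{1/2}$.

\begin{lemma}\label{local}
For $\rho_0\in\calS$, \eqref{KSD} has a unique maximal solution $\rho\in C^\infty([0,T_{\max});\calS)$. The flow preserves radial symmetry and nonnegativity. If $T_{\max}<\infty$, then $\sup_x\langle x\rangle^2|\rho(t,x)|$ is unbounded on $[0,T_{\max})$. If $t_1<T_{\max}$, then the solution map is defined and continuous from a neighborhood of $\rho_0$ in $\calS$ to $C([0,t_1];\calS)$.
\end{lemma}

\begin{proof}
For $k\ge0$ and $l\ge2$, let $Y_{k,l}$ be the completion of $\calS$ in the norm $\|u\|_{k,l}=\max_{|\gamma|\le k}\sup_x\langle x\rangle^l|\partial^\gamma u|$. The heat semigroup is strongly continuous on $Y_{k,l}$, and $\|\nabla e^{t\Delta}u\|_{k,l}\le Ct^{-1/2}\|u\|_{k,l}$ for $0<t\le1$. The integral $\int|x-x'|^{-2}\langle x'\rangle^{-2}dx'$ is bounded in $x$, so $\|\nabla\Delta^{-1}u\|_{L^\infty}\le C\|u\|_{0,2}$. Hence $u\nabla\Delta^{-1}v$ and $uv$ are bounded bilinear maps on $Y_{k,l}$. The contraction principle, applied to
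\[
\rho(t)=e^{t\Delta}\rho_0+\int_0^te^{(t-s)\Delta}\big[\nabla\cdot(\rho\nabla\Delta^{-1}\rho)-\mu\rho^2\big](s)\,ds,
\]
gives in each $Y_{k,l}$ a unique maximal solution. It depends continuously on the data, and it continues as long as its norm stays bounded.

By the Leibniz rule,
\[
\|\rho\nabla\Delta^{-1}\rho\|_{k,l}+\|\rho^2\|_{k,l}\le
\begin{cases}
C\|\rho\|_{0,2}\|\rho\|_{0,l},&k=0,\\
C\|\rho\|_{k-1,l}\|\rho\|_{k,l},&k\ge1.
\end{cases}
\]
Gronwall's inequality with the kernel $(t-s)^{-1/2}$ and induction on $k$ show that the lifespan in $Y_{k,l}$ equals the lifespan in $Y_{0,2}$. Regularity in time follows from the equation, and radial symmetry from uniqueness. Nonnegativity follows from the maximum principle for
\[
\partial_t\rho=\Delta\rho+\nabla\Delta^{-1}\rho\cdot\nabla\rho+(1-\mu)\rho\cdot\rho,
\]
viewed as a linear equation whose coefficients are bounded on compact time intervals.
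\end{proof}

\begin{thebibliography}{99}

\bibitem{BGL} A.~L. Bertozzi, J.~B. Garnett, and T.~Laurent, \emph{Characterization of radially symmetric finite time blowup in multidimensional aggregation equations}, SIAM J. Math. Anal., 44 (2012), pp.~651--681.

\bibitem{BCKSV} M.~P. Brenner, P.~Constantin, L.~P. Kadanoff, A.~Schenkel, and S.~C. Venkataramani, \emph{Diffusion, attraction and collapse}, Nonlinearity, 12 (1999), pp.~1071--1098.

\bibitem{BK} J.~Bricmont and A.~Kupiainen, \emph{Universality in blow-up for nonlinear heat equations}, Nonlinearity, 7 (1994), pp.~539--575.

\bibitem{BI} T.~Buckmaster and S.~Iyer, \emph{Formation of unstable shocks for 2D isentropic compressible Euler}, arXiv:2007.15519.

\bibitem{BSV} T.~Buckmaster, S.~Shkoller, and V.~Vicol, \emph{Formation of shocks for 2D isentropic compressible Euler}, arXiv:1907.03784.

\bibitem{CH} J.~Chen and T.~Y. Hou, \emph{Stable nearly self-similar blowup of the 2D Boussinesq and 3D Euler equations with smooth data I: Analysis}, arXiv:2210.07191.

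\bibitem{CSV} J.~Chen, S.~Shkoller, and V.~Vicol, \emph{Smooth and stable Euler implosions}, arXiv:2605.00808.

\bibitem{CGMN} C.~Collot, T.-E. Ghoul, N.~Masmoudi, and V.~T. Nguyen, \emph{Collapsing-ring blowup solutions for the Keller--Segel system in three dimensions and higher}, J. Funct. Anal., 285 (2023), Paper No.~110065.

\bibitem{F} M.~Fuest, \emph{Approaching optimality in blow-up results for Keller--Segel systems with logistic-type dampening}, NoDEA Nonlinear Differential Equations Appl., 28 (2021), Paper No.~16.

\bibitem{GS} I.~Glogi\'c and B.~Sch\"orkhuber, \emph{Stable singularity formation for the Keller--Segel system in three dimensions}, Arch. Ration. Mech. Anal., 248 (2024), Paper No.~4.

\bibitem{KS} K.~Kang and A.~Stevens, \emph{Blowup and global solutions in a chemotaxis-growth system}, Nonlinear Anal., 135 (2016), pp.~57--72.

\bibitem{LWZ} J.~Liu, Y.~Wang, and T.~Zhou, \emph{Finite time blowup for Keller--Segel equation with logistic damping in three dimensions}, arXiv:2504.12231.

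\bibitem{MZ} F.~Merle and H.~Zaag, \emph{Stability of the blow-up profile for equations of the type $u_t=\Delta u+|u|^{p-1}u$}, Duke Math. J., 86 (1997), pp.~143--195.

\bibitem{NNZ} V.~T. Nguyen, N.~Nouaili, and H.~Zaag, \emph{Construction of type I-Log blowup for the Keller--Segel system in dimensions 3 and 4}, arXiv:2309.13932.

\bibitem{OP} S.-J. Oh and F.~Pasqualotto, \emph{Gradient blow-up for dispersive and dissipative perturbations of the Burgers equation}, Arch. Ration. Mech. Anal., 248 (2024), Paper No.~54.

\bibitem{TW} J.~I. Tello and M.~Winkler, \emph{A chemotaxis system with logistic source}, Comm. Partial Differential Equations, 32 (2007), pp.~849--877.

\bibitem{Wang} Y.~Wang, \emph{Singularity Formation: Synergy in Theoretical, Numerical and Machine Learning Approaches}, Ph.D. thesis, California Institute of Technology, 2026, arXiv:2604.16842.

\bibitem{Wh} H.~Whitney, \emph{Differentiable even functions}, Duke Math. J., 10 (1943), pp.~159--160.

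\bibitem{W11} M.~Winkler, \emph{Blow-up in a higher-dimensional chemotaxis system despite logistic growth restriction}, J. Math. Anal. Appl., 384 (2011), pp.~261--272.

\bibitem{W18} M.~Winkler, \emph{Finite-time blow-up in low-dimensional Keller--Segel systems with logistic-type superlinear degradation}, Z. Angew. Math. Phys., 69 (2018).

\end{thebibliography}

\end{document}
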